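\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Quantile Regression in Nearly Input-sparsity Time:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantile regression fits a linear model under an asymmetric absolute loss.
Yang, Meng and Mahoney proved that a tall instance can be reduced, in time nearly linear in its number of nonzero entries, to a weighted sample of rows that determines a relative-error solution and whose size does not depend on the number of observations.
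We give a short, self-contained proof of this theorem.
The sampling probabilities are obtained by averaging logarithmically many independent random vectors from the column space, each computed by one small least-squares solve.
The key step is a one-variable integral showing that, after the rows are divided by uniform random numbers, $\ell_2$ leverage scores control $\ell_1$ sensitivities.
No well-conditioned basis, ellipsoid rounding or Lewis-weight iteration is needed.
\end{abstract}

\section{Introduction}

Quantile regression~\cite{KB78} models a chosen quantile of a response as a linear function of the covariates.
For a level $\tau\in(0,1)$, the loss of a residual vector $z\in\R^n$ is
\[
  \rho_\tau(z)=\sum_{i=1}^n\rho_\tau(z_i),
  \qquad\text{where } \rho_\tau(u)=\max\{\tau u,(\tau-1)u\}\text{ for }u\in\R .
\]
If the response and the negated covariates are placed side by side in a matrix $A\in\R^{n\times d}$, the task is
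\begin{equation}\label{pb}
  \text{minimize}_{x\in\C}\quad \rho_\tau(Ax),\qquad \C=\{x\in\R^d : x_1=1\}.
\end{equation}
Since $\rho_\tau(z)=\rho_{1-\tau}(-z)$, we may take $\tau\ge 1/2$. We write $\mu=\tau/(1-\tau)$.

The main theorem of Yang, Meng and Mahoney~\cite[Theorem~1]{YMM13} says that, for $\epsilon\in(0,1/2)$, a $\frac{1+\epsilon}{1-\epsilon}$-approximate solution of Eqn.~\eqref{pb} can be found with probability at least $0.8$ in time
\begin{equation}\label{ymm}
  \bigO(\nnz(A)\cdot\log n)+\phi\big(\bigO(\mu d^3\log(\mu/\epsilon)/\epsilon^2),\,d\big),
\end{equation}
apart from lower-order terms polynomial in $d$.
Here $\nnz(A)$ counts the nonzero entries of $A$, and $\phi(s,d)$ is the time to solve an instance with at most $s$ rows and $d$ columns.
Their algorithm computes a probability for each row, samples the rows independently, and solves the sampled instance.
Most of the difficulty lies in computing the probabilities, and for this they draw on a chain of earlier results.

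We keep the sampling and solving steps and replace the computation of the probabilities by the following experiment.
Divide each row of $A$ by an independent uniform number in $(0,1)$.
Hash the rows, with random signs, into $\bigO(d^2)$ buckets.
Regress a Gaussian vector on the resulting small matrix, obtaining coefficients $x$, and record the numbers $|(Ax)_i|/\|Ax\|_1$.
The averages of these numbers over $\bigO(\log n)$ independent runs are already good sampling probabilities.

The reason is Lemma~\ref{lem:scale}, whose proof consists of two elementary integrals.
It leads to Theorem~\ref{thm:main}, which gives the guarantee above with $d^2$ in place of $d^3$ and with an explicit lower-order term $\bigO(d^4)$.
The only results we quote are the Chernoff bound, the volume bound for nets and, for the lower-order term alone, Strassen's matrix multiplication.

The closest later work on Eqn.~\eqref{pb} is by Li, Wang, Yang and Zhang~\cite{LWYZ20}.
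They use Lewis weights and Rademacher processes to sample $\widetilde{\bigO}(\mu^2d/\epsilon^2)$ rows, which is better in $d$ but quadratic in $\mu$.
The shortest route we know from published results to the linear dependence on $\mu$ in Eqn.~\eqref{ymm} combines the Lewis-weight algorithm of Cohen and Peng~\cite{CP15} with sensitivity sampling~\cite{LS10}.
That route also gives $d^2$, so our contribution is the proof and not the sample size.
Section~\ref{sec:methods} compares the arguments.

Several of our ingredients are borrowed.
A heavy-tailed diagonal scaling followed by hashing is the sketch of Meng and Mahoney~\cite{MM13} and of Woodruff and Zhang~\cite{WZ13}, and the latter paper contains Lemma~\ref{lem:scale}(b) for exponential variables, in the form of a tail bound.
Reciprocals of uniform variables come from precision sampling~\cite{AKO11}; see~\cite{MO24} for their use in row sampling.
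The hashing embedding is due to Clarkson and Woodruff~\cite{CW13}, and we reproduce its second-moment proof from~\cite{MM13,NN13}.
Estimating all row norms with a few random vectors goes back to~\cite{SS11,DMMW12}, and leave-one-out arguments for leverage scores appear in~\cite{CLMMPS15}.
Lemma~\ref{lem:samp} is the standard net argument of~\cite{Sch87,BLM89,DDHKM09}, adapted to $\rho_\tau$ in~\cite{YMM13}.
What we have not found in the literature is Lemma~\ref{lem:scale}(a) and the row-by-row analysis that it permits.

\section{Background and Overview of Sensitivity Estimates}

\subsection{Preliminaries}

Let $[n]=\{1,\dots,n\}$, let $A_{(i)}$ be the $i$-th row of $A$, and let $\A$ be its column space.
Logarithms are natural.
As in~\cite{YMM13}, $A$ has full column rank, and each arithmetic operation or draw of a random real number has unit cost.
Zero rows may be deleted, so we assume there are none; in particular $n\le\nnz(A)$.
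Directly from its definition, $\rho_\tau$ is subadditive and positively homogeneous, and
\begin{equation}\label{compare}
  (1-\tau)\|z\|_1\le\rho_\tau(z)\le\tau\|z\|_1 .
\end{equation}

\begin{definition}[Sensitivity, \cite{LS10}]
The $\ell_1$ sensitivity of row $i$ is $\sigma_i=\max_{z\in\A\setminus\{0\}}|z_i|/\|z\|_1$.
\end{definition}

A \emph{hashing matrix} $\Pi\in\R^{m\times n}$ has one nonzero entry in each column $i$: a random sign $\xi_i$, placed in a uniformly random row $h(i)$. All these choices are independent.

\begin{lemma}[Hashing preserves a subspace, \cite{CW13,MM13,NN13}]\label{lem:hash}
Let $W\subseteq\R^n$ be a $d$-dimensional subspace and let $m=64d^2$.
With probability at least $7/8$, every $y\in W$ satisfies
$\frac12\|y\|_2^2\le\|\Pi y\|_2^2\le\frac32\|y\|_2^2$.
\end{lemma}
\begin{proof}
Let the columns of $Q$ be an orthonormal basis of $W$, and put $q_i=Q_{(i)}^T$. Then
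\[
  \Delta:=Q^T\Pi^T\Pi Q-I=\sum_{i<j}\xi_i\xi_j\,\mathbf 1[h(i)=h(j)]\,(q_iq_j^T+q_jq_i^T).
\]
The products $\xi_i\xi_j$, $i<j$, are orthonormal random variables, so
$\Exp\|\Delta\|_F^2\le\frac4m\sum_{i<j}\|q_i\|_2^2\|q_j\|_2^2\le 2d^2/m=1/32$.
By Markov's inequality, $\|\Delta\|_2\le\|\Delta\|_F\le1/2$ with probability at least $7/8$.
\end{proof}

We use two textbook facts.
For $0<\gamma\le1$, the unit sphere of a $d$-dimensional normed space contains a \emph{$\gamma$-net} of size at most $(3/\gamma)^d$, that is, a subset within distance $\gamma$ of every point of the sphere; see, e.g.,~\cite{BLM89}.
Also, if $X$ is a sum of independent random variables with values in $[0,M]$ and $0<\theta<1$, then the Chernoff bound~\cite{DP09} gives
\begin{equation}\label{chernoff}
  \Pr\big[\,|X-\Exp X|>\theta\Exp X\,\big]\le2\exp\big(-\theta^2\Exp X/(3M)\big).
\end{equation}

\subsection{Methods for bounding the sensitivities}\label{sec:methods}

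To sample rows, one needs upper bounds on the $\sigma_i$ with a small sum. Two kinds of fast method are known.

\begin{itemize}
\item \textbf{Via a well-conditioned basis.}
One proves that a sketch has distortion $\poly(d)$ on all of $\A$, extracts a basis from it, and estimates the row norms of that basis~\cite{CDMMMW13,MM13,WZ13}.
To bring the sum down to $\bigO(d^2)$, the proof in~\cite{YMM13} uses the sparse Cauchy embedding theorem, an intermediate $\ell_1$ sampling theorem, fast ellipsoid rounding and a Cauchy median estimator.
\item \textbf{Via Lewis weights.}
These dominate the sensitivities~\cite{CWW19} and sum to $d$.
The algorithm of~\cite{CP15} approximates them by $\bigO(\log\log n)$ successive rounds of leverage-score estimation.
Its analysis needs a contraction lemma, a bound on the starting point and control of the errors across rounds.
Input-sparsity time is then obtained by running it coarsely, sampling, and running it again.
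\end{itemize}

The method below reaches the sum $\bigO(d)$ with no iteration and no intermediate sample.
It never compares a sketch with the $\ell_1$ norm on all of $\A$.
For row $i$, it suffices to follow the single vector that attains $\sigma_i$.

\begin{lemma}[Random rescaling]\label{lem:scale}
Let $t_1,\dots,t_n$ be independent and uniform on $(0,1)$, let $D=\diag(1/t_1,\dots,1/t_n)$, and put
\[
  \nu_i=\max_{z\in\A\setminus\{0\}}\frac{|z_i|}{\|Dz\|_2}.
\]
Then \textup{(a)} $\Exp\sum_i\nu_i\le d$, and \textup{(b)} $\Pr[\nu_i\le\sigma_i/16]\le1/8$ for each $i\in[n]$.
\end{lemma}
\begin{proof}
(a) If the columns of $Q$ are an orthonormal basis of $D\A$, then
$\|Q_{(i)}\|_2=\max_{y\in D\A\setminus\{0\}}|y_i|/\|y\|_2=\nu_i/t_i$.
Hence $\sum_i\nu_i^2/t_i^2=d$, and it suffices to show that $\Exp\nu_i\le\Exp[\nu_i^2/t_i^2]$.
Normalizing $z_i=1$ in the definition of $\nu_i$ gives
\[
  \nu_i^{-2}=t_i^{-2}+\eta,\qquad\text{where}\quad
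  \eta=\min_{z\in\A,\ z_i=1}\ \sum_{j\ne i}z_j^2/t_j^2 .
\]
The number $\eta\ge0$ does not depend on $t_i$, and $\nu_i\le(1+\eta)^{-1/2}$ because $t_i<1$.
Averaging over $t_i$ alone,
\[
  \Exp_{t_i}\frac{\nu_i^2}{t_i^2}
  =\int_0^1\frac{dt}{1+\eta t^2}
  \ \ge\ \int_0^1\frac{dt}{(1+\eta t^2)^{3/2}}
  =\frac1{\sqrt{1+\eta}}\ \ge\ \Exp_{t_i}\nu_i .
\]
Now average over the other variables.

(b) Fix $z\in\A$ with $\|z\|_1=1$ and $|z_i|=\sigma_i$, so that $\nu_i\ge\sigma_i/\|Dz\|_2$.
Since $\int_0^\infty\min\{1,a^2/t^2\}\,dt=2|a|$,
\[
  \Pr\big[\|Dz\|_2\ge16\big]
  \le\Exp\sum_j\min\Big\{1,\frac{z_j^2}{(16\,t_j)^2}\Big\}
  \le\sum_j\frac{2|z_j|}{16}=\frac18 . \qedhere
\]
\end{proof}

Algorithm~\ref{alg:probe} draws a Gaussian vector in $\A$ whose $i$-th coordinate has standard deviation about $\nu_i$, and then normalizes it.

\begin{algorithm}[ht]
\caption{Random probe of the column space}\label{alg:probe}
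\begin{algorithmic}[1]
\Require $A\in\R^{n\times d}$ with full column rank.
\Ensure A nonnegative vector $v\in\R^n$ with $\|v\|_1\le1$.
\State Independently draw $D$ as in Lemma~\ref{lem:scale}, a hashing matrix $\Pi$ with $m=64d^2$ rows, and a standard Gaussian vector $g\in\R^m$.
\State Form $B=\Pi DA$. Set $z=A(B^TB)^{-1}B^Tg$, or $z=0$ if $B^TB$ is singular.
\State Return $v$ with $v_i=|z_i|/\|z\|_1$, or $v=0$ if $z=0$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:probe}
Algorithm~\ref{alg:probe} takes $\bigO(\nnz(A)+d^{3.81})$ time, and for each $i\in[n]$,
\[
  \Pr\big[v_i\ge\sigma_i/(1280\,d)\big]\ge1/2 .
\]
\end{lemma}
\begin{proof}
Let $\E$ be the event that the conclusion of Lemma~\ref{lem:hash} holds for $W=D\A$.
Condition on any $D$ and $\Pi$ for which $\E$ holds.
Then $B$ has rank $d$, and $z_j$ is a centered Gaussian variable with variance
\[
  A_{(j)}(B^TB)^{-1}A_{(j)}^T=\max_{x\ne0}\frac{(A_{(j)}x)^2}{\|\Pi DAx\|_2^2}\in\Big[\tfrac23\nu_j^2,\ 2\nu_j^2\Big].
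\]
Each of the following four events therefore has probability at most $1/8$.
\begin{enumerate}
\item $\E$ fails. This is Lemma~\ref{lem:hash}.
\item $\nu_i\le\sigma_i/16$. This is Lemma~\ref{lem:scale}(b).
\item $\E$ holds and $|z_i|\le\nu_i/8$. The standard Gaussian density is at most $1/\sqrt{2\pi}$, so the probability is at most $\sqrt{3/\pi}/8$.
\item $\E$ holds and $\|z\|_1\ge10d$. By Lemma~\ref{lem:scale}(a), $\Exp[\|z\|_1\mathbf 1_{\E}]\le\sqrt{2/\pi}\cdot\sqrt2\,d<1.2\,d$, and Markov's inequality applies.
\end{enumerate}
If none of them occurs, then $|z_i|>\sigma_i/128$ and $\|z\|_1<10d$, which gives the claim.

Forming $B$ and multiplying a vector by $A$ cost $\bigO(\nnz(A)+d^3)$.
The matrix $B^TB$ is a sum of $64d$ products of $d\times d$ matrices, each computable in $\bigO(d^{2.81})$ time~\cite{Str69}.
Computing $B^Tg$ and solving the linear system cost $\bigO(d^3)$.
\end{proof}

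\section{Main Theoretical Results}

\subsection{Main technical ingredients}

We first show that sampling by upper bounds on the sensitivities preserves the loss on $\A$.
We then obtain such bounds by averaging probes.

\begin{lemma}[Sampling by sensitivities]\label{lem:samp}
Let $\epsilon\in(0,1/2)$ and $\delta\in(0,1)$, and put
\begin{equation}\label{k}
  k=\frac{12\mu}{\epsilon^2}\Big(d\log\frac{18\mu}{\epsilon}+\log\frac2\delta\Big).
\end{equation}
Suppose that $\min\{1,k\sigma_i\}\le\hat p_i\le1$ for all $i$.
Let $S$ be diagonal with independent entries, where $S_{ii}=1/\hat p_i$ with probability $\hat p_i$ and $S_{ii}=0$ otherwise.
Then, with probability at least $1-\delta$,
\begin{equation}\label{embed}
  |\rho_\tau(Sz)-\rho_\tau(z)|\le\epsilon\,\rho_\tau(z)\qquad\text{for all }z\in\A .
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity it suffices to consider the sphere $Z=\{z\in\A:\|z\|_1=1\}$.
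For a fixed $z\in Z$, the sum $\rho_\tau(Sz)=\sum_iS_{ii}\rho_\tau(z_i)$ has mean $\rho_\tau(z)\ge1-\tau$.
A term with $\hat p_i<1$ lies in $[0,\tau/k]$, because $\hat p_i\ge k\sigma_i\ge k|z_i|$.
A term with $\hat p_i=1$ is a constant, which we split into constants in $[0,\tau/k]$.
By Eqn.~\eqref{chernoff},
\begin{equation}\label{fixed}
  |\rho_\tau(Sz)-\rho_\tau(z)|\le\tfrac\epsilon2\,\rho_\tau(z)
\end{equation}
fails with probability at most $2\exp(-\epsilon^2k/(12\mu))=\delta\,(18\mu/\epsilon)^{-d}$.
Put $\gamma=\epsilon/(6\mu)\le1/12$.
With probability at least $1-\delta$, Eqn.~\eqref{fixed} then holds at every point of a $\gamma$-net of $Z$ of size at most $(18\mu/\epsilon)^d$. Assume that it does.

Let $L=\max_{z\in Z}\rho_\tau(Sz)$.
If $z\in Z$ and $z'$ is a net point with $\|z-z'\|_1\le\gamma$, subadditivity gives
\[
  |\rho_\tau(Sz)-\rho_\tau(Sz')|\le L\gamma,\qquad |\rho_\tau(z)-\rho_\tau(z')|\le\tau\gamma .
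\]
Taking $z$ to be a maximizer shows that $L\le\frac54\tau+L/12$, so $L\le\frac32\tau$.
For every $z\in Z$ we conclude that
\[
  |\rho_\tau(Sz)-\rho_\tau(z)|
  \le L\gamma+\tfrac\epsilon2\big(\rho_\tau(z)+\tau\gamma\big)+\tau\gamma
  \le\tfrac\epsilon2\,\rho_\tau(z)+3\tau\gamma .
\]
Finally, $3\tau\gamma=\frac\epsilon2(1-\tau)\le\frac\epsilon2\rho_\tau(z)$ by Eqn.~\eqref{compare}.
\end{proof}

\begin{proposition}[Fast sampling probabilities]\label{prop:avg}
Let $p$ be the average of the outputs of $r=\lceil24\log(40n)\rceil$ independent runs of Algorithm~\ref{alg:probe}.
Then $p$ is computed in $\bigO(\nnz(A)\cdot\log n+d^4)$ time, $\|p\|_1\le1$, and with probability at least $0.95$,
\[
  p_i\ge\sigma_i/(5120\,d)\qquad\text{for all }i\in[n].
\]
\end{proposition}
\begin{proof}
Fix $i$. By Lemma~\ref{lem:probe}, the number of runs with $v_i\ge\sigma_i/(1280\,d)$ has mean at least $r/2$.
By Eqn.~\eqref{chernoff}, it is at least $r/4$ except with probability $2e^{-r/24}\le1/(20n)$.
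The other runs contribute nonnegative amounts to $p_i$, so a union bound over $i$ proves the inequality.

The time is $\bigO((\nnz(A)+d^{3.81})\log n)$.
The term $d^{3.81}\log n$ is at most $\nnz(A)\log n$ if $n\ge d^4$, and is $\bigO(d^4)$ otherwise.
\end{proof}

\subsection{Main algorithm}

Algorithm~\ref{alg:main} puts the two ingredients together.

\begin{algorithm}[ht]
\caption{Quantile regression by averaged probes}\label{alg:main}
\begin{algorithmic}[1]
\Require $A\in\R^{n\times d}$ with full column rank, $\epsilon\in(0,1/2)$, $\tau\in[1/2,1)$.
\Ensure A vector $\hat x\in\C$.
\State Compute $p$ as in Proposition~\ref{prop:avg}.
\State Take $k$ from Eqn.~\eqref{k} with $\delta=0.05$. Set $s=5120\,dk$ and $\hat p_i=\min\{1,sp_i\}$.
\State Draw $S$ as in Lemma~\ref{lem:samp}. If it has more than $20s$ nonzero rows, return $(1,0,\dots,0)^T$.
\State Return a minimizer $\hat x$ of $\rho_\tau(SAx)$ over $x\in\C$.
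\end{algorithmic}
\end{algorithm}

\begin{theorem}[Fast quantile regression]\label{thm:main}
Let $A\in\R^{n\times d}$ have full column rank, let $\epsilon\in(0,1/2)$ and $\tau\in[1/2,1)$, and let $x^*$ be optimal for Eqn.~\eqref{pb}.
With probability at least $0.85$, the output of Algorithm~\ref{alg:main} satisfies
\[
  \rho_\tau(A\hat x)\le\frac{1+\epsilon}{1-\epsilon}\,\rho_\tau(Ax^*).
\]
The running time is always
\[
  \bigO(\nnz(A)\cdot\log n+d^4)+\phi\big(\bigO(\mu d^2\log(\mu/\epsilon)/\epsilon^2),\,d\big).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:avg}, with probability at least $0.95$ we have $\hat p_i\ge\min\{1,k\sigma_i\}$ for all $i$.
Given any such $p$, Lemma~\ref{lem:samp} yields Eqn.~\eqref{embed} with probability at least $0.95$.
The expected number of nonzero rows of $S$ is at most $s\|p\|_1\le s$, so Step~3 stops the algorithm with probability at most $0.05$.
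Outside these three failure events,
\[
  (1-\epsilon)\rho_\tau(A\hat x)\le\rho_\tau(SA\hat x)\le\rho_\tau(SAx^*)\le(1+\epsilon)\rho_\tau(Ax^*).
\]
The time for Step~1 is given by Proposition~\ref{prop:avg}.
Steps~2 and~3, and forming $SA$, take $\bigO(\nnz(A))$ time.
Step~4 solves an instance with at most $20s=\bigO(\mu d^2\log(\mu/\epsilon)/\epsilon^2)$ rows.
\end{proof}

\noindent\textbf{Remark.}
The term $\bigO(d^4)$ loses nothing against Eqn.~\eqref{ymm}.
Merely reading a dense subproblem of the size allowed there takes $\Omega(d^4)$ time.
Moreover, the terms suppressed in that bound include a QR factorization of a matrix with $\Theta(d^5\log^5d)$ rows.

\medskip
\noindent\textbf{Remark.}
The theorem in~\cite{YMM13} is worded for an algorithm that samples by the row norms of a well-conditioned basis.
Theorem~\ref{thm:main} attains its guarantees without that subroutine, which we do not reanalyze.
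Lemma~\ref{lem:samp} does cover their sampling rule.
Suppose $U$ is a basis of $\A$ with entrywise norm $\|U\|_1\le\alpha$ and with $\|y\|_\infty\le\beta\|Uy\|_1$ for all $y$.
H\"older's inequality gives $\sigma_i\le\beta\|U_{(i)}\|_1\le\alpha\beta\,\|U_{(i)}\|_1/\|U\|_1$.
Hence probabilities $\hat p_i\ge\min\{1,s\|U_{(i)}\|_1/\|U\|_1\}$ suffice once $s\ge\alpha\beta k$.
This recovers the sampling lemma~\cite[Lemma~9]{YMM13}, including its constants, without the separate $\ell_1$ sampling theorem used in its proof.

\section{Conclusion}

The theorem of Yang, Meng and Mahoney follows from one sketch, repeated independently, and one net argument.
After the rows are divided by uniform random numbers, each $\nu_i$ is likely to be at least a constant times the sensitivity $\sigma_i$, while its mean is at most the mean of a leverage score.
Leverage scores sum to $d$, and this identity takes the place of the conditioning machinery.
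We have not optimized the constants or evaluated the algorithm experimentally.

\end{document}
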